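\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LS}{\mathbf{L}}
\newcommand{\UL}{\mathbf{UL}}
\newcommand{\eg}{\operatorname{eg}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Gx}[1]{G\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title{The Isomorphism Problem for Graphs of Genus $g$\\ is in Space $O(\log n+\poly(g))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isomorphism of planar graphs, and of graphs on any fixed surface, can be decided in logspace. For Euler genus~$g$ the known space bound has the form $f(g)\cdot\log n$.

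We give one deterministic algorithm that computes a canonical labeling of every graph in space $O(\log n+g^c)$, where $c$ is an absolute constant. It needs neither an embedding nor the value of~$g$. Hence graph isomorphism parameterized by genus is in parameterized logspace, and it stays in $\LS$ when the genus grows like a small power of $\log n$. As a tool, we embed every 3-connected graph in logspace into a surface whose genus is polynomial in the optimum.
\end{abstract}

\section{Introduction}

The complexity of the graph isomorphism problem (GI) is unresolved. It can be solved in quasipolynomial time~\cite{Bab16} and is hard for DET~\cite{Tor04}. Matching bounds are known only for special classes of graphs.

Planar graphs are the standard example. Thierauf and Wagner~\cite{TW08} placed isomorphism of planar 3-connected graphs in $\UL\cap\mathbf{co}\UL$ and proved it hard for~$\LS$. Datta, Limaye, and Nimbhorkar~\cite{DLN08} lowered the upper bound to $\LS$, and this was extended to all planar graphs in~\cite{DLN09}. Logspace algorithms followed for graphs without a $K_5$ or a $K_{3,3}$ minor~\cite{DNTW09}, for bounded treewidth~\cite{ES17}, and, by Elberfeld and Kawarabayashi~\cite{EK14}, for the graphs that embed in a fixed surface.

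The last result is the closest to ours. It provides an algorithm for each surface, so its space bound has the form $f(g)\cdot\log n$. For running time the contributions of $g$ and $n$ are known to be separable, by work of Kawarabayashi~\cite{Kaw15} and of Neuen~\cite{Neu21}, whose bound is $2^{O(g^4\log g)}n^{O(1)}$. We separate them for space. Let $\eg(G)$ denote the Euler genus of~$G$.

\begin{theorem}\label{th:main}
There are a constant $c$ and a deterministic algorithm that computes a canonical labeling of every $n$-vertex graph $G$ in space $O(\log n+\eg(G)^c)$.
\end{theorem}

Counting configurations shows that the same algorithm runs in time $2^{O(g^c)}n^{O(1)}$. Our exponent $c$ is large, and we do not optimize it. With the hardness result of~\cite{TW08} we obtain the following.

\begin{corollary}
GI parameterized by Euler genus is in para-$\LS$, that is, in space $f(g)+O(\log n)$. For graphs of Euler genus at most $(\log n)^{1/c}$ it is complete for $\LS$.
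\end{corollary}

The second class contains every graph after padding with isolated vertices, so it excludes no minor.

The planar algorithms rely on the unique embedding of a 3-connected planar graph. On other surfaces a 3-connected graph can have exponentially many embeddings, and guessing $g$ vertices to tell them apart already costs $g\log n$ bits. Section~\ref{s:3conn} gives a substitute for uniqueness. We first fix faces inside planar pieces with small boundary; these pieces are studied in Section~\ref{s:prot}. Then we consider the maximum packings of the remaining induced non-separating cycles. An exchange argument shows that such a packing differs very little from the faces of any embedding of small genus. Moreover, the relevant missing faces can be generated one by one, each from two earlier faces or vertices and $O(\log g)$ bits. We cannot store these faces, but we can recompute them with the tree evaluation algorithm of Cook and Mertz~\cite{CM24}.

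This procedure needs some embedding of small genus to start from, and Section~\ref{s:embed} computes one in logspace. A polynomial time approximation of the genus was given by Kawarabayashi and Sidiropoulos~\cite{KS15}. Section~\ref{s:general} removes the assumption of 3-connectivity.

Several ideas come from earlier work. That two embeddings share most of their faces is the theme of Mohar and Robertson~\cite{MR01}. Protrusions and their finitely many types come from kernelization~\cite{BFL16}. Unfolding a computation into a tree evaluation instance follows Williams~\cite{Wil25}, and labeling by an exploration sequence follows~\cite{DLN08}. Further sources are named where they are used.

\section{Preliminaries}

A \emph{canonical labeling} orders the vertices of each graph so that isomorphic graphs get the same adjacency matrix. A construction is \emph{invariant} if it commutes with isomorphisms.

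A constant number of algorithms with space $O(\log n+s)$ and polynomial output length can be composed within the same space bound. The following are computable in logspace: components, blocks and spanning forests~\cite{NT95,Rei08}, planar embeddings~\cite{AM04,Rei08}, the triconnected component tree~\cite{DLN09,DNTW09}, and canonical labelings of planar graphs~\cite{DLN09}. The last result covers colored graphs, since colors can be encoded by pendant vertices. Reingold's exploration sequences~\cite{Rei08} give, in logspace, a word over $\{0,1,2\}$ with this property: for any three involutions on at most $N$ points, applying them as the word prescribes visits the whole orbit of the starting point.

\begin{lemma}\label{le:slp}
Let $\varphi(y,y',j)$ be computable in logspace from the input, with arguments and values of $O(\log n)$ bits. Consider a program of $r$ instructions, each of which is a constant or applies $\varphi$ to two earlier results and a constant~$j$. Each result can be computed in space $O(\log n+r^2)$.
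\end{lemma}
\begin{proof}
A binary tree of height $h$ with $w$-bit values at the leaves and function tables at the inner nodes can be evaluated in space $O(w+h\log w)$ (\cite[Theorem~7]{CM24}, see also~\cite{Wil25}). Unfold the program into a tree of height at most~$r$. Each bit of this instance is computable in space $O(\log n+r)$. Finally, $r\log\log n\le r^2+(\log\log n)^2$.
\end{proof}

For a vertex set $X$ let $N(X)$ be the set of its neighbors outside~$X$, let $N[X]=X\cup N(X)$, and let $\Gx{X}$ be the subgraph formed by the edges with an end in~$X$. Cycle spaces are over $\mathrm{GF}(2)$, and the \emph{cycle rank} $\beta(G)$ is the dimension of the cycle space. A cycle $F$ is \emph{peripheral} if it is induced and $G-F$ is connected.

A \emph{2-family} is a family of nonempty edge sets that covers no edge more than twice. Inside a space of dimension $r$ it has at most $2r$ members, because some $r$ edges meet every nonzero vector of the space. Group the members by shared edges. The dimension of their span is their number minus the number of groups that cover each of their edges twice, so it is computable in logspace.

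We follow~\cite{MT01} for graphs on surfaces. Embeddings are cellular, and surfaces may be non-orientable. Each edge has two \emph{sides}. An embedding pairs the sides at each vertex into \emph{corners}, which link the edges at this vertex in a single cyclic order. Sides and corners form closed walks, the faces. The Euler genus is $\beta(G)+1$ minus the number of faces.

Throughout, $g\ge1$ bounds the Euler genus under consideration. \emph{Few} means at most a fixed polynomial in~$g$. In proofs by contradiction, \emph{many} means more than a sufficiently large polynomial in~$g$; such a proof passes a constant number of times from $N$ objects to $N^{\Omega(1)}/\poly(g)$ of them. We use three standard facts.
\begin{itemize}
\item[(E1)] There is no $K_{3,2g+3}$ minor. So deleting few vertices from a 3-connected graph leaves few components.
\item[(E2)] Euler genus is additive over blocks and components. So at most $g$ non-planar subgraphs are disjoint apart from one common vertex.
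\item[(E3)] A peripheral cycle bounds a face or is noncontractible.
\end{itemize}

Until the end of Section~\ref{s:embed}, $G$ is 3-connected and non-planar, and $\Pi$ is an embedding of $G$ in a surface $\Sigma$ of Euler genus~$g$. The \emph{radial graph} $\Gamma$ has the vertices and the faces as its \emph{nodes}, and one edge for each corner. It is drawn in $\Sigma$ and meets $G$ only in vertices. Given $\Pi$, contractibility of a cycle of $G$ or $\Gamma$ is decidable in logspace: test whether it separates $\Sigma$ and whether one side has Euler characteristic~1.

\begin{lemma}\label{le:chain}
Consider $N$ simple curves in $\Sigma$ that are (a) arcs with the same two ends and otherwise disjoint, (b) noncontractible closed curves with one common point and otherwise disjoint, or (c) disjoint noncontractible closed curves. Then $t=\Omega(N/g)$ of them form a \emph{chain} $\delta_1,\dots,\delta_t$. This means that $\delta_1$ and $\delta_t$ bound an open disc (in case~(c), an open annulus) that the other curves divide, in this order, into discs (annuli). The closure of this region embeds in the plane.
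\end{lemma}
\begin{proof}
Cut $\Sigma$ along the curves and add up Euler characteristics. In cases (a) and (b) no region is a disc with one side, so all but $O(g)$ sides of curves border a disc with two sides. In case (c) no region is a disc, so all but $O(g)$ sides belong to two-sided curves and border an annulus. These regions link the curves into $O(g)$ sequences. Take a longest one.
\end{proof}

\begin{lemma}\label{le:radial}
(a) No cycle of length 2 in $\Gamma$ is contractible. A contractible cycle of length 4 bounds a disc whose interior contains one edge of $G$ and no vertex.

(b) For any nodes $y,y'$, equal or not, there are few walks $y,x,y'$ in $\Gamma$ along two different corners.
\end{lemma}
\begin{proof}
(a) The cycle meets $G$ in at most two vertices, and both sides contain an edge. By 3-connectivity one side contains no vertex, so it contains just one edge, which joins the two vertices. This side is the disc, since otherwise $G$ is planar.

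(b) Otherwise many parallel corners, or many such walks with different~$x$, form a chain. If the $x$ are vertices, then those on $\delta_2$ and $\delta_4$ separate the one on $\delta_3$ from the one on~$\delta_1$. In the other cases each disc of the chain contains an edge. Then there is a vertex between $\delta_1$ and $\delta_3$ and one between $\delta_3$ and~$\delta_5$, and the common ends of the curves separate them. Both outcomes contradict 3-connectivity.
\end{proof}

Let $Y$ be a set of few nodes. By~(b), few faces have two corners at vertices of $Y$, and few pairs of corners at a common vertex belong to faces of~$Y$. In particular, a union of few faces has cycle rank at most $\poly(g)$.

\section{Protrusions}\label{s:prot}

Fix $\ell=154$ and $b=160$. A path or cycle of $\Gamma$ is \emph{short} if its length is at most~$\ell$. A \emph{protrusion} is a connected vertex set $X$ such that $|N(X)|\le b$ and $\Gx{X}$ is planar. All protrusions can be listed in logspace by trying each possible~$N(X)$. Let $W_u$ be the union of the protrusions that contain~$u$, and let $\cl(U)=\bigcup_{u\in U}W_u$. A vertex set is \emph{thin} if it is covered by few protrusions and few further vertices.

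Part (a) of the next lemma is a form of Marx's anti-isolation lemma, see~\cite{PW18}.

\begin{lemma}\label{le:cover}
(a) There is a constant $a$ such that any family of protrusions through a common vertex has a subfamily of at most $a$ members with the same union.

(b) If $U$ is covered by $k$ protrusions and $k$ further vertices, there are $O(k)$ different sets $W_u$ with $u\in U$.
\end{lemma}
\begin{proof}
(a) Let $u$ be the common vertex and let $X_1,\dots,X_t$, $t\ge2$, be a minimal subfamily. Each $X_j$ has a vertex $x_j$ that lies in no other member. The set $Z_j=N(X_j)\cup\{x_j\}$ separates $u$ from $\{x_1,\dots,x_t\}$. There are at most $4^{b+1}$ important separators of size at most $b+1$ between these sets, and one of them leaves every vertex reachable from $u$ that $Z_j$ leaves reachable~\cite[Chapter~8]{CFK15}. It leaves a neighbor of $x_j$ reachable, so it contains~$x_j$. Hence $t\le(b+1)4^{b+1}$.

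(b) The statement $v\in W_u$ is expressed by a fixed formula of monadic second-order logic, of quantifier rank $q$, say. Let $X$ be a protrusion, $u\in X$ and $v\notin X$. By the composition theorem for gluing along $N(X)$, see~\cite{Mak04}, the truth of the formula depends on $u$ only through its rank-$q$ type in $G[N[X]]$, with the vertices of $N(X)$ named. There are $O(1)$ types, and $X\subseteq W_u$. So $W_u$ takes $O(1)$ values for $u\in X$.
\end{proof}

Thus, for thin $U$, the set $\cl(U)$ is a union of few protrusions. They can be found in logspace by covering each $W_u$ separately. The sets $N(\cl(U))$ and $U\setminus\cl(U)$ have few vertices.

Call a set \emph{scattered} if no protrusion contains two of its vertices. If all scattered subsets of $U$ have few vertices, then $U$ is thin: apply (a) to the vertices of a maximal one.

\begin{lemma}\label{le:cuts}
Let $\delta_1,\dots,\delta_t$ be a chain of paths or cycles of $\Gamma$, or of cycles of~$G$. For $i\in\{2,t-1\}$ let $Z_i$ be a set of at most $b/2$ vertices in the closed region between $\delta_{i-1}$ and~$\delta_{i+1}$. Suppose that $Z_i$ meets every path of $G$ that runs in this region from $\delta_{i-1}$ to~$\delta_{i+1}$. Then the vertices on $\delta_4,\dots,\delta_{t-3}$, apart from common points of the curves, lie in few components of $G-(Z_2\cup Z_{t-1})$, and these are protrusions.
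\end{lemma}
\begin{proof}
These components reach neither $\delta_1$ nor $\delta_t$, so all their incident edges lie in a planar region. They are few by~(E1).
\end{proof}

A protrusion $X$ is \emph{nontrivial} if $\Gx{X}$ has a noncontractible cycle.

\begin{lemma}\label{le:thin}
The following sets are thin: (a) the vertices on short paths between two given distinct nodes of $\Gamma$, (b) the vertices on short noncontractible cycles of $\Gamma$, and (c) the union of the nontrivial protrusions.
\end{lemma}
\begin{proof}
Suppose that the set contains many scattered vertices~$x_i$.

For (a) and (b), choose a path or cycle $\rho_i$ through each~$x_i$. By the sunflower lemma we may assume that any two $\rho_i$ have the same set $K$ of common nodes, and that $x_i\notin K$. If $|K|\ge2$, replace $\rho_i$ by its subpath through $x_i$ between consecutive nodes of~$K$, and keep many with the same ends. Lemma~\ref{le:chain} gives a long chain. Lemma~\ref{le:cuts}, with $Z_i$ the at most $78$ vertices on $\delta_i$, puts two of the $x_i$ into one protrusion.

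For (c), let $x_i\in X_i$ with $X_i$ nontrivial. By Lemma~\ref{le:cover}(a), no vertex lies in more than $a$ of the~$X_i$. If $X_j$ meets $N[X_i]$ for $j\ne i$, it contains a vertex of $N(X_i)$, since it is connected and not contained in~$X_i$. So we may assume that $X_j\cap N[X_i]=\emptyset$ for all $j\neq i$.

Take a spanning tree of $\Gx{X_i}$ in which the vertices of $N(X_i)$ are leaves. Some fundamental cycle is noncontractible, and it has at most one vertex outside~$X_i$. Many of these cycles are disjoint, or many share exactly one vertex. We get a long chain, and we renumber so that $\delta_i\subseteq\Gx{X_i}$.

For $1<i<t$ the set $X_i$ lies strictly between $\delta_{i-1}$ and~$\delta_{i+1}$. Consider the vertices of $N(X_i)$ on or before $\delta_i$, and those on or after~$\delta_i$. A path across the region meets $\delta_i\subseteq N[X_i]$ and starts and ends outside $X_i$, so it meets both sets. The two sets share at most one vertex and $b$ is even, so one of them has size at most~$b/2$. By Lemma~\ref{le:cuts}, two of the $X_i$ lie in one protrusion, a contradiction.
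\end{proof}

\section{3-Connected Graph Isomorphism}\label{s:3conn}

A \emph{frame} of a graph consists of a set $S$ of few vertices and a set $\cO$ of polynomially many vertex sequences, such that for every component $C$ of $G-S$ there is an $R\in\cO$ for which $C-R$ is planar. An algorithm \emph{lists} a family if it runs through few bits of advice, produces a member or fails for each advice string, produces every member at least once, and uses space $O(\log n+\poly(g))$.

\begin{theorem}\label{th:frames}
For every 3-connected non-planar graph one can list a nonempty invariant family of frames.
\end{theorem}

The construction has three steps.
\begin{enumerate}
\item We compute an invariant set of cycles, the cells, and give each edge a capacity.
\item We list all maximum packings of further cycles within these capacities.
\item We turn each packing into a frame, and the frames into a canonical labeling.
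\end{enumerate}
Step~2 uses an embedding, which Theorem~\ref{th:embed} will provide. The family of packings does not depend on this embedding.

\subsection*{Step 1: Cells and capacities}

A protrusion $D$ is a \emph{disc} if $\Gx{D}$ stays planar after adding a vertex adjacent to all of~$N(D)$. A \emph{tile} is a peripheral cycle $F$ of $G$ that lies in $\Gx{D}$ for some disc~$D$. Then $F$ is peripheral in the enlarged planar graph too. Indeed, every vertex of $D-F$ reaches $N(D)-F$ in $G-F$, unless $G=\Gx{D}$, which would make $G$ planar. So $F$ is a face in every planar embedding of the enlarged graph, and all tiles can be found in logspace.

A \emph{cell} is a tile no two of whose vertices lie together on three tiles. The cells form a 2-family. A protrusion $X$ is \emph{$m$-wild} if
\begin{itemize}
\item the edges of $\Gx{X}$ that lie on fewer than two cells form a graph of cycle rank more than~$m$, or
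\item the cells inside $\Gx{X}$ span a subspace of codimension more than $m$ in its cycle space.
\end{itemize}
Let $U_m$ be the union of the $m$-wild protrusions. Let $m$ be the least positive integer for which there are at most $m$ different sets $W_u$ with $u\in U_m$, and put $B=\cl(U_m)$. Define
\[
\capa(e)=\begin{cases}0,&\text{if $e$ has an end in $B$,}\\ 2-\text{(number of cells through $e$)},&\text{otherwise.}\end{cases}
\]
An edge is \emph{free} if its capacity is positive, and a cycle is free if all its edges are. A \emph{packing} is a set of peripheral cycles, none of them a cell, that uses each edge $e$ at most $\capa(e)$ times. Cells, $B$ and capacities are invariant and computable in logspace.

We compare these objects with an arbitrary embedding~$\Pi$. Let $\Theta$ be the union of the sets in Lemma~\ref{le:thin}(b) and~(c). Put $\Omega_0=\cl(\Theta)$ and $M=\Theta\setminus\Omega_0$. By (E3), a tile that is not a face lies in $\Gx{\Omega_0}$. A face is \emph{regular} if at most one of its corners is at a vertex of~$\Theta$. Such a face lies on no short noncontractible cycle of~$\Gamma$.

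\begin{lemma}\label{le:regular}
A regular face $F$ is a peripheral cycle, and it meets any other face in at most one vertex or one edge. Let $z\in F$ be such that $F-z$ avoids $\Theta$, and list the edges outside $F$ at the vertices of $F-z$ in their order around~$F$. Then any two consecutive edges lie on a face whose boundary joins their other ends in $G-F$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{le:radial}(a). The face $F$ repeats no vertex. If another face $f$ shares vertices $v\ne w$ with~$F$, then $vw$ is a common edge, and it bounds every corner of $f$ at~$v$. Three common vertices would force degree~2.

Consecutive edges of the list lie on a common face~$f$. They form a corner of $f$, or they are separated on $f$ by one edge of~$F$. The face $f$ has no second corner at the one or two vertices of $F$ involved, since these avoid~$\Theta$. By the first paragraph it contains no other vertex of~$F$. This proves the last claim. It follows that $F$ has no chord and that all listed edges lead into one component of $G-F$. Any other component would be attached at $z$ only.
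\end{proof}

\begin{lemma}\label{le:wild}
We have $m\le\poly(g)$. Hence $B$ is a union of few protrusions.
\end{lemma}
\begin{proof}
Let $X$ be a protrusion disjoint from $N[\Omega_0]$. All cycles of $\Gx{X}$ are contractible, so $\Gx{X}$ lies in a topological disc and has an outer region. Delete from $G$ the vertices of $N(X)$ on the boundary of this region. The component containing $X$ is a disc $D$, and $\Gx{X}\subseteq\Gx{D}$.

All but few faces that meet $X$ have at most one corner in $N(X)\cup N(\Omega_0)\cup M$. Such a face lies in $\Gx{X}$, avoids $\Omega_0$, and is regular. So it is a tile. At most one of its vertices lies on a tile that is not a face, and any two of its vertices lie on at most two faces. So it is a cell.

The edges of $\Gx{X}$ on fewer than two cells therefore lie on few faces, and their cycle rank is at most $\poly(g)$. Also $\beta(\Gx{X})$ is at most the number of faces that meet~$X$, and faces satisfy only one linear relation. Thus there is an $m_0\le\poly(g)$ such that no such $X$ is $m_0$-wild. For all $m'\ge m_0$, the set $U_{m'}$ lies in the thin set $\cl(N[\Omega_0])$. Now apply Lemma~\ref{le:cover}(b).
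\end{proof}

Put $\Omega=\Omega_0\cup B$, a union of few protrusions. A face is \emph{good} if it is regular, avoids $\Omega$, and is not a cell. A \emph{hole} is a face that is neither good nor a cell and has an edge with no end in~$\Omega$. For a set $Y$ of nodes, let $Y^+$ be the set of good faces that are inner nodes of a short path between two distinct nodes of~$Y$.

\begin{lemma}\label{le:good}
(a) In any 2-family of free cycles, few members meet a given protrusion~$X$.

(b) There are few holes. If $e$ has no end in $\Omega$, then $\capa(e)$ is the number of its sides that belong to a good face or a hole. In particular, the good faces form a packing.

(c) If $Y$ has few nodes, then $Y^+$ has few faces.
\end{lemma}
\begin{proof}
(a) If $X$ is $m$-wild, then $\Gx{X}$ has no free edge. Otherwise the sets of free edges of $\Gx{X}$ that have even degree at all vertices of $X$ form a space of dimension at most $m+b$. The intersections of the cycles with $\Gx{X}$ form a 2-family in this space.

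(b) A hole has two corners in $N(\Omega)$ or two corners in~$M$. All cells through $e$ are faces.

(c) By Lemma~\ref{le:thin}(a), the vertices on the paths in question are covered by few protrusions and few further vertices. By (a), few good faces meet these protrusions. Every other face of $Y^+$ has two corners at the further vertices.
\end{proof}

\subsection*{Step 2: Listing the maximum packings}

Let $\Pi$ be the embedding from Theorem~\ref{th:embed}. Its Euler genus $g$ is polynomial in $\eg(G)$, and all the sets defined above are computable from it in logspace.

We first choose some seed faces, using the tree--cotree decomposition~\cite{Epp03}. Take a spanning tree of $G$ and the dual edges of all other edges. Prune the pendant trees of this dual graph and call the result~$K$. Then $\beta(K)=g$, and $\Sigma\setminus K$ is a disc. The \emph{seeds} are the at most $2g$ faces of degree at least 3 in~$K$. Cutting along $K$ makes $\Gamma$ planar. It splits no vertex, and it splits each face other than a seed into at most two nodes. Let $Y_0$ consist of the seeds, the holes, and $N(\Omega)$.

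Let $\cP$ be a packing of maximum cardinality, and let $A$ be the set of good faces not in~$\cP$. The next lemma is our substitute for the uniqueness of the embedding.

\begin{lemma}\label{le:exchange}
Let $Y\supseteq Y_0$ be a set of nodes and $A_1=A\setminus Y$. Call a corner \emph{anchored} if its vertex is in $Y$ or lies on a face in~$Y$. Let $\kappa$ be the number of anchored corners of the faces in $A_1\cap Y^+$. Then $|A_1|\le4\kappa$.
\end{lemma}
\begin{proof}
On each edge with no end in $\Omega$, assign to the cycles of $\cP$ through it different sides that belong to good faces or holes. This is possible by Lemma~\ref{le:good}(b). A cycle that bounds a face gets the sides of that face, so the other cycles get sides of holes and of faces in~$A$. A \emph{switch} is a pair of consecutive edges of a cycle whose assigned sides do not form a corner. Choose the assignment with the least number of switches.

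Let $\cN$ be the set of cycles of $\cP$ that own a side of a face in~$A_1$. None of them bounds a face, so they are noncontractible. Replacing $\cN$ by $A_1$ gives a packing. Hence
\begin{equation}\label{eq:hall}
|A_1|\le|\cN|.
\end{equation}

A \emph{segment} is a maximal subpath of a cycle in $\cN$ that owns consecutive sides of one face $f\in A_1$. It ends at two corners of $f$, and each corner is an end of at most two segments. Beyond an end $v$, the cycle continues with an edge into $\Omega$, with a side of a face in $Y$, or with a side of another face in~$A_1$. In the first two cases the corner is anchored.

We count the corners that can be ends. A face $f\in A_1\setminus Y^+$ has at most two anchored corners. Otherwise it would lie on a path of length at most 4 between distinct nodes of $Y$, or share three vertices with one face.

Next consider the corners of faces in $A_1$ at vertices that lie on two such faces. After cutting along $K$ they form a simple planar bipartite graph with $p\le2|A_1|$ face nodes. By Euler's formula, the vertices of degree at least 3 account for at most $6p$ corners. The vertices of degree 2 join at most $3p$ pairs of face nodes, each pair at most twice, so they account for at most $12p$ corners. Altogether there are at most $38|A_1|+\kappa$ segments.

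We claim that every $F\in\cN$ with at most 76 segments has a segment that ends at one of the $\kappa$ corners. Let $Q$ be a maximal run of consecutive segments of~$F$. Let them lie on $f_1,\dots,f_t$ and have ends $v_0,\dots,v_t$. Then $Q$ is homotopic to the walk $v_0,f_1,v_1,\dots,f_t,v_t$ in~$\Gamma$. If $Q=F$, this walk contains a short noncontractible cycle through a regular face, which is impossible. So $Q$ is a path. Put $y=v_0$ if $F$ continues into $\Omega$ at $v_0$, and otherwise let $y\in Y$ be the face whose side it owns next. Define $y'$ at $v_t$ in the same way.

If $y\ne y'$, the extended walk contains a path from $y$ to $y'$ of length at most $2t+2\le\ell$, and this path passes through~$f_1$. So $f_1\in Y^+$, and the corner of $f_1$ at $v_0$ proves the claim.

Suppose that $y=y'$. Then $y$ is a face. Close $Q$ to a simple curve $\gamma$ by an arc through $y$, between the two corners that contain the sides owned by $F$ before and after~$Q$. Every cycle in the corresponding closed walk of $\Gamma$ is short and passes through some~$f_i$. Hence $\gamma$ is contractible. If $F$ consisted of $Q$ and one more edge, $\gamma$ would be homotopic to~$F$. So $F$ has a vertex outside~$Q$. Since $F$ is peripheral, $Q$ is induced and $G-V(Q)$ is connected. Thus one side of $\gamma$ is disjoint from $G$, which means that $Q$ runs along the face~$y$ between these two corners.

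Now exchange the owners of the two sides of every edge of~$Q$. This is allowed, since neither $y$ nor any $f_i$ is in~$\cP$. The cycle $F$ loses its $t+1$ switches at $v_0,\dots,v_t$. The other cycles can gain switches only at $v_1,\dots,v_{t-1}$, one at each. This contradicts the choice of the assignment and proves the claim.

By the claim, at most $2\kappa$ cycles of $\cN$ have at most 76 segments. With \eqref{eq:hall} we get
\[
|A_1|\le 2\kappa+\frac{38|A_1|+\kappa}{77},
\]
and so $|A_1|\le4\kappa$.
\end{proof}

For $Y=Y_0$ we have $\kappa\le2|Y_0|\,|Y_0^+|$. Hence $A$ has few faces. The lemma also shows that whenever $Y\supseteq Y_0$ does not contain $A$, some face of $A\setminus Y$ lies in~$Y^+$. So we can order $A\setminus Y_0$ such that each face lies in $\{y,y'\}^+$ for two nodes $y,y'$ that are in $Y_0$ or come earlier.

Let $\varphi(y,y',j)$ be the $j$-th face of $\{y,y'\}^+$. This function is computable in logspace, and by Lemma~\ref{le:good}(c) few values of $j$ are needed. Thus $A$ is described by a program of few bits whose constants are positions in the list~$Y_0$. Lemma~\ref{le:slp} recovers $A$ from the program.

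Every cycle of $\cP$ that is not a good face lies in the graph $G_A$ of the free edges that have an end in $\Omega$, lie on a hole, or lie on a face of~$A$. We have $\beta(G_A)\le\poly(g)$. Indeed, each of the few protrusions of $\Omega$ contributes at most $m+b$ dimensions, as in Lemma~\ref{le:good}(a), and the remaining edges lie on few faces. So there are few such cycles, and each is given by few bits: its edges outside a fixed spanning forest of~$G_A$.

The advice consists of the program and these bits. The algorithm decodes it and tests whether the result is a packing. Every maximum packing occurs. A first pass through all advice strings therefore finds the maximum cardinality, and a second pass lists exactly the maximum packings.

\subsection*{Step 3: From packings to labelings}

Let $\cA$ be the 2-family formed by a maximum packing and all cells. At a vertex $v$, link two edges if they are consecutive on a cycle of~$\cA$. Let $U$ be the set of vertices whose edges are not connected by these links. Every face at a vertex outside $N[\Omega]$ is in $\cA$, in $A$, or a hole. So such a vertex is in $U$ only if two of its corners belong to holes or to faces of~$A$. Hence $U$ is thin, and
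\[
S=\bigl(U\setminus\cl(U)\bigr)\cup\bigcup_{u\in U}N(W_u)
\]
has few vertices by Lemma~\ref{le:cover}.

A \emph{flag} is a triple $(v,e,F)$ with $v\in e\in F\in\cA$. Three involutions change the vertex, the edge, and the cycle of a flag; the last one fixes the flag if no other cycle contains~$e$. From each flag, run the exploration sequence and record the vertices in the order of their first visit. Let $\cO$ consist of these sequences and of all sequences of at most $ab$ vertices.

Let $C$ be a component of $G-S$. If $C$ contains some $u\in U$, then $C\subseteq W_u$. This set is a union of at most $a$ protrusions, and deleting their at most $ab$ neighbors makes $C$ planar. If $C$ avoids $U$, then all flags at its vertices lie in one orbit, so one sequence contains all of~$C$. Thus $(S,\cO)$ is a frame. It is defined invariantly from $G$ and the packing. This proves Theorem~\ref{th:frames}, subject to Theorem~\ref{th:embed}.

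The last lemma of this section holds for arbitrary graphs.

\begin{lemma}\label{le:label}
If a nonempty invariant family of frames can be listed, then a canonical labeling can be computed in space $O(\log n+\poly(g))$.
\end{lemma}
\begin{proof}
Fix a frame and an order of $S$; this takes few bits. Let $C$ be a component of $G-S$, and let $R\in\cO$ be such that $C-R$ is planar. Order $C\cap R$ as in~$R$. Color each vertex of $C-R$ by the positions of its neighbors in $S$ and $C\cap R$, and order $C-R$ by planar canonical labeling. The resulting adjacency matrix of $G[S\cup C]$ is invariant. Choose $R$ so that it is lexicographically least.

Order $G$ by writing first $S$ and then the components, sorted by their matrices. Ties do not affect the adjacency matrix of~$G$. Finally, minimize this matrix over all frames and all orders of~$S$. The whole computation composes a constant number of algorithms.
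\end{proof}

\section{Computing Embeddings}\label{s:embed}

\begin{theorem}\label{th:embed}
There is a logspace algorithm that, given a 3-connected non-planar graph $G$, outputs an embedding of Euler genus at most $\poly(\eg(G))$.
\end{theorem}

The algorithm tries all $g\le n^2$ and keeps the best embedding found. So assume that $g=\eg(G)$. In this section $\Pi$ is an optimal embedding, used only in the analysis. We will find almost all good faces of $\Pi$ inside few planar subgraphs.

We start with a logspace version of the piercing theorem of Gy\'arf\'as and Lehel~\cite{GL70}. A tuple of intervals is said to meet a set if its union does.

\begin{lemma}\label{le:pierce}
Fix $d$. Given $\nu$ and a family of $d$-tuples of integer intervals, a logspace algorithm finds $\poly(\nu)$ points that meet every tuple, or fails. It fails only if there are $\nu+1$ pairwise disjoint tuples.
\end{lemma}
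\begin{proof}
For $d=0$, succeed if the family is empty; otherwise the empty tuple, repeated, justifies failure. For $d\geq1$ call a tuple without its first interval a \emph{tail}. Put $r=2d\nu$ and $\nu'=r+dr^2$. Let $p_0$ lie left of all intervals. Let $p_j$ be least such that the algorithm for $d-1$ and $\nu'$ fails on the tails of the tuples whose first interval lies in $(p_{j-1},p_j]$. If fewer than $r$ such points exist, output them together with the results for the open ranges between them and after the last one. Otherwise fail.

In the latter case each of $r$ ranges has $dr^2$ tuples whose tails are disjoint and avoid all~$p_j$. Two such collections have fewer than $2d\cdot dr^2$ intersecting pairs of tails, because two families of disjoint intervals intersect in a forest. So a random choice of one tuple per range has disjoint tails with positive probability. Each chosen tail meets at most $d-1$ ranges. Hence at least $r/(2d-1)>\nu$ of the chosen tuples are pairwise disjoint.
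\end{proof}

An induced subgraph $H$ \emph{certifies} a peripheral cycle $F$ of $G$ if $F\subseteq H$ and, for some $z\in F$, all neighbors of $F-z$ outside $F$ lie in one component of $H-F$.

\begin{lemma}\label{le:patches}
One can compute in logspace few planar induced subgraphs, the \emph{patches}, that together certify all but few good faces.
\end{lemma}
\begin{proof}
\emph{A tree for each vertex.} For a vertex $s$ we build a tree $T_s$ of maximum degree 3 with one leaf for each edge at~$s$. It will have the following property.
\begin{itemize}
\item[$(*)$] Each edge of $T_s$ splits the edges at $s$ into two classes that alternate few times around $s$ in~$\Pi$.
\end{itemize}
Take a spanning tree $T'$ of $G-s$. For each of its vertices $s'$, contract the components of $T'-s'$ in the connected graph $G-s-s'$, and take a spanning tree $T''$ of the result. Replace $s'$ by $T''$, attaching each edge of $T'$ at $s'$ to the node of its component. If $ss'$ is an edge, attach its leaf to any node of~$T''$. Finally, expand each node of degree more than 3 into a path.

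Every split comes from distributing the neighbors of $s$ among at most $2g+4$ disjoint connected subsets of $G-s$. This is clear for the edges of $T'$ and $T''$, and a leaf edge satisfies $(*)$ trivially. For an edge created by expanding a node $x$ of $T''$, the subsets are $\{s'\}$, $x$, and those components of $T''-x$ that contain a neighbor of~$s$. There are at most $2g+2$ such components by (E1), since each is adjacent to $s$, $s'$ and~$x$.

The edges from $s$ to two disjoint connected sets alternate at most $2g+2$ times. To see this, contract the two sets and keep an alternating family of edges. All faces of this three-vertex graph have length at least~4, and Euler's formula gives the bound. This proves~$(*)$.

\medskip
\emph{The patches.} For each edge $uv$ of a spanning tree $T$ of $G$, join its leaves in $T_u$ and~$T_v$. This gives a tree $T^*$ of maximum degree~3. Root it and number its nodes in preorder. For a set $I$ of nodes put $V(I)=\{s\mid T_s\subseteq I\}$.

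Let $Z$ be a set of at most one vertex. Consider the unions $I$ of 30 intervals for which $G[V(I)\cup Z]$ is non-planar. By (E2), at most $g$ of them are disjoint. Lemma~\ref{le:pierce} gives a set $P_Z$ of few nodes that meets them all. Add the root and close $P_Z$ under least common ancestors. Then $T^*-P_Z$ has few components, and each is a union of two intervals.

Let $S_0$ be the set of vertices $s$ for which $T_s$ meets~$P_\emptyset$. Let $P$ be the union of $P_\emptyset$ and all $P_{\{s\}}$ with $s\in S_0$. Let $S$ be the set of vertices $s$ for which $T_s$ meets~$P$. The sets $V(J)$, for the components $J$ of $T^*-P$, divide $V(G)\setminus S$ into few \emph{classes}. A patch is induced by at most 14 classes and one vertex $s\in S$. It is planar: use $P_{\{s\}}$ if $s\in S_0$, and otherwise use 15 components of $T^*-P_\emptyset$.

\medskip
\emph{Hubs.} At each $s\in S$, label every edge by the component of $T^*-P$ that contains its leaf in~$T_s$. A leaf in $P$ gets a label of its own. By $(*)$ the label changes few times around~$s$. Split $s$, within $\Sigma$, into its maximal sectors of equal label. Then $T$ falls into few connected \emph{parts}, and the vertices of a part outside $S$ lie in one class. A face \emph{meets} a part if it contains one of these vertices. We apply (E1) to the split graph together with the face nodes and their corners outside~$S$.

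Call a face a \emph{hub} if it meets three parts or has two corners in~$S$. There are few such faces, by (E1) and Lemma~\ref{le:radial}(b). A vertex outside $S$ \emph{sees} the parts met by its non-hub faces, and the vertices of $S$ on these faces. The following vertices are also hubs.
\begin{enumerate}
\item The vertices of $S\cup M$, and those with two corners on hub faces.
\item The vertices that see three parts other than their own. For a fixed own part $I$ and other parts $J_1,J_2,J_3$, contract into $J_i$ the non-hub faces that meet $I$ and~$J_i$. Then (E1) shows that these vertices are few.
\item The vertices of $U\setminus\cl(U)$, where $U$ is the set of vertices that see two vertices of~$S$. The set $U$ is thin by Lemma~\ref{le:thin}(a).
\end{enumerate}
Let $Y$ be the set of all hubs; it has few nodes. Discard the good faces that are in $Y\cup Y^+$ or meet $\cl(U)$. These are few by Lemma~\ref{le:good}.

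Also discard a non-hub face $F$ if its non-hub vertices in one part $I$ see seven other parts in total. To count these faces, let $p_1(v),p_2(v)$ be the at most two other parts seen by a non-hub vertex $v\in I$. For some $j$, the map $p_j$ takes on $F$ three values $J_1,J_2,J_3$ that $F$ does not meet. Contract into $J_i$ the non-hub faces that meet $I$ and~$J_i$, and the non-hub vertices $v\in I$ with $p_j(v)=J_i$. Then $F$ is adjacent to three disjoint connected sets. By (E1), few faces are discarded.

\medskip
\emph{The remaining good faces.} Let $F$ be one of them. It meets at most two parts, so its non-hub vertices see at most 14 parts. They see at most one vertex of $S$ in total. Indeed, none of them sees two, and if two of them saw different ones, then $F$ would be in~$Y^+$. So a single patch contains all non-hub faces through non-hub vertices of~$F$.

Since $F\notin Y^+$, the vertices of $F$ that are hubs or lie on a hub face number at most two. If there are two, then they are not hubs, and they are the ends of an edge shared with one hub face. Let $z$ be one of these vertices, or any vertex of $F$ if there is none. Then $F-z$ avoids~$\Theta$, and the faces between consecutive edges in Lemma~\ref{le:regular} are not hubs. By that lemma the patch certifies~$F$.
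\end{proof}

\begin{lemma}\label{le:fakes}
The cycles certified by a planar subgraph $H$ can be listed in logspace. Few of them are free and do not bound a face of~$\Pi$.
\end{lemma}
\begin{proof}
A certified cycle is peripheral in its block of $H$, so it bounds a face in every planar embedding of this block. This gives the first claim. It also shows that $H$ stays planar if we add, for each certified cycle, a new vertex adjacent to all its vertices. Moreover, two vertices lie together on at most three certified cycles. With four, the two sectors not adjacent to the first cycle would belong to different bridges of it.

Suppose that many certified cycles are free and not faces. They are noncontractible by~(E3). If each vertex lies on at most $k$ of them, then their intersection graph is a union of at most $k^2$ planar graphs, and so it has a large independent set. Hence many are disjoint, or many pass through one vertex~$y$. In the second case the same argument gives many that are disjoint apart from~$y$. We get a long chain $\delta_1,\dots,\delta_t$. If the cycles are disjoint, ignore $y$ below.

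Let $F=\delta_i$, $1<i<t$, be certified with the vertex~$z$. Call a vertex of $F-\{y,z\}$ \emph{left} or \emph{right} if it has an edge on the side of $\delta_{i-1}$ or of $\delta_{i+1}$, respectively. If one kind is missing, then $\{y,z\}$ meets every path across the region.

Otherwise the certifying component of $H-F$ has vertices on both sides. So every neighbor on the left is joined to $\delta_{i-1}-y$ by a path of $H-F$ in the left strip, and likewise on the right. We obtain two disjoint connected subsets of $H-F$, one adjacent to all left vertices and one to all right vertices. Since $F$ bounds a face in a planar embedding of $H$, there are $p,q\in F$ such that the left vertices lie on one $p$--$q$ arc of $F$ and the right vertices on the other. Then $\{p,q,y,z\}$ meets every path across the region.

By Lemma~\ref{le:cuts}, many of the edge-disjoint free cycles $\delta_i$ meet one protrusion. This contradicts Lemma~\ref{le:good}(a).
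\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:embed}]
Let $\cL$ be the set of free cycles that are certified by a patch and are not cells. It contains all but few good faces. By Lemmas~\ref{le:fakes} and~\ref{le:good}, at most $k=\poly(g)$ of its members are not good faces.

\medskip
\emph{A packing.} A \emph{conflict} is a set of $\capa(e)+1$ members of $\cL$ through an edge~$e$. Conflicts have size 2 or 3, and the at most $k$ other members hit all of them. We use the usual reduction rules for hitting sets (compare~\cite{FK15}). If a pair lies in more than $k$ triples, replace these triples by the pair. The same $k$ members still hit all sets, and each pair now lies in at most $k+1$ sets. A cycle in more than $k(k+1)$ sets must be one of those $k$ members; delete all such cycles. At most $k^2(k+1)$ sets are not yet hit; delete all their cycles. What remains of $\cL$ is a packing $\cP$ that contains all but few good faces.

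\medskip
\emph{A 2-family of small codimension.} Write $B$ as a union of few protrusions, and let $S_B$ be the union of their neighborhoods. There are few components $X$ of $G[B]-S_B$, and each $\Gx{X}$ is planar. Let $\cA$ consist of $\cP$, the cells that avoid $B$, and the inner faces of the blocks of the graphs $\Gx{X}$ in planar embeddings. This is a 2-family.

We show that $\cA$ spans the cycle space of $G$ up to few dimensions. It does so for the cycle space of $\Gx{B}$, because there are few sets $X$ and $S_B$ has few vertices. It does so for the span of the cells, because a cell that meets $B$ lies in $\Gx{B}$ or contains two vertices of $N(B)$, and two vertices lie on at most two cells. It does so for the cycle space of $\Gx{X}$ for any protrusion $X$, because either $X\subseteq B$ or $X$ is not $m$-wild. Now every face of $\Pi$, with few exceptions, is in $\cP$, is a cell, or lies in $\Gx{X}$ for one of the few protrusions that make up~$\Omega$. The faces span a subspace of codimension~$g$. So the span of $\cA$ has codimension $k'\le\poly(g)$.

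\medskip
\emph{The embedding.} We proceed as in the proof of Mac Lane's planarity criterion. Give each cycle of $\cA$ its own side of each of its edges, and pair consecutive sides into corners. The edges at each vertex are then linked into paths and cycles. Close each path to a cycle. This is an embedding of a graph $G'$ that arises from $G$ by, say, $t$ vertex splits and has $h$ components. It has at least $\dim\cA+h$ faces. From $\dim\cA\le\beta(G')=\beta(G)-t+h-1$ we get $t-h+1\le k'$.

At each vertex, open every cyclic order at one corner and concatenate them. This amounts to $t$ exchanges of partners between two corners, and each loses at most one face. The resulting embedding of $G$ has Euler genus at most
\[
\beta(G)+1-(\dim\cA+h-t)=k'+(t-h+1)\le2k'.
\]
The construction consists of a constant number of logspace stages.
\end{proof}

\section{Isomorphism of Arbitrary Graphs}\label{s:general}

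By Lemma~\ref{le:label}, the following completes the proof of Theorem~\ref{th:main}.

\begin{theorem}
For every graph one can list a nonempty invariant family of frames.
\end{theorem}
\begin{proof}
Put all sequences of length at most 1 into~$\cO$. By (E2) there are at most $g$ non-planar blocks. Put into $S$ the few cut vertices of these blocks that lead to another non-planar block. Then each component of $G-S$ meets at most one non-planar block, and its part in that block is connected. So it suffices to treat each non-planar block and to take the unions of the sets $S$ and~$\cO$. Assume now that $G$ is 2-connected and non-planar.

The nodes of the triconnected component tree are cycles, bonds and 3-connected graphs, and its edges correspond to virtual edges. Let the \emph{core} be the least subtree that contains all non-planar nodes. Each branch outside the core is planar together with its virtual edge.

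Suppose that the core has at least three nodes. For each of its leaves let $G_i$ be the subgraph of $G$ on the side of this leaf, and let $e_i$ be its virtual edge. Then $G_i+e_i$ is non-planar. Richter~\cite{Ric87} proved that if connected graphs $H_1,H_2$ share exactly two vertices $u,v$, then
\[
\eg(H_1\cup H_2)=\min\{\eg(H_1+uv)+\eg(H_2+uv),\ \eg(H_1)+\eg(H_2)+2\}.
\]
The right side is at least $\eg(H_1)+\eg(H_2+uv)$, so at most $g$ of the $G_i$ are non-planar. It is at least $1+\eg(H_2)$ if $H_1+uv$ is non-planar. Hence, in the graph obtained by replacing each $G_i$ with $e_i$, at most $g$ of the $e_i$ can be deleted without disconnecting it.

Call two of the $e_i$ equivalent if they form an edge cut, that is, if they belong to the same cycle node. Contract all edges except one $e_i$ from each class. The result is 3-edge-connected and has cycle rank at most~$g$. So there are at most $3g$ classes.

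Call a leaf of the core a \emph{bead} if its $G_i$ is planar and its neighbor is a cycle node, and call that neighbor a \emph{ring}. By the above there are few rings, and the core without its beads is a tree $\mathcal T$ with few leaves. If the core has at most two nodes, let $\mathcal T$ be the core. Mark the rings and the nodes whose degree in $\mathcal T$ is not~2.

The unmarked nodes form few paths. The \emph{graph} of a subpath consists of its nodes and their branches outside the core, without the ends of the two virtual edges that join it to the rest of~$\mathcal T$. Disjoint subpaths have disjoint graphs. Sweep each path, separately from each of its two ends: find the shortest initial subpath with a non-planar graph, mark its last node, and continue behind it. By (E2), each sweep marks at most $g$ nodes. The marking is invariant and computable in logspace.

Put into $S$ the ends of the virtual edges of $\mathcal T$ at marked nodes. For each marked node $H$ that is non-planar, choose a frame of $H$ by Theorem~\ref{th:frames} and add it to $(S,\cO)$. Since $H$ is a minor of $G$, and there are few such nodes, this takes few bits of advice.

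Let $C$ be a component of $G-S$. It lies in the graph of an unmarked subpath, which is planar, or in one marked node $H$ with its beads and its branches outside the core. If $H$ is a ring, deleting one vertex of the cycle leaves planar graphs glued at single vertices. If $H$ is another planar node, then $C$ is planar. Otherwise $C\cap V(H)$ lies in one component left by the frame of~$H$. Some $R\in\cO$ makes this component planar, and attaching the branches preserves planarity. So $(S,\cO)$ is a frame, and the family of all choices is invariant.
\end{proof}

\section*{Open Problems}

The natural next goal is space $f(h)+O(\log n)$ for graphs without a $K_h$ minor. We do not reach it, because our exchange argument needs a surface. The additive term in Theorem~\ref{th:main} cannot be dropped unless GI is in $\LS$, but it may be far from optimal. Is there a logspace reduction from isomorphism of graphs of Euler genus $g$ to GI on $\poly(g)$ vertices? The main obstacle in our approach is the exhaustive search for maximum packings.

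\end{document}
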